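# Fault-Tolerant One-Way Quantum Communication near Capacity at Constant Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-way quantum repeaters correct photon loss and gate faults without waiting for signals from downstream. We determine the rate that a long chain of them can reach and the hardware this requires. We construct a chain whose stations each run a fixed circuit of five noisy time steps. It delivers $\rho-O(\varepsilon\log\frac1\varepsilon)$ Bell pairs per photon, where $\varepsilon$ is the gate error rate and $\rho$ is the hashing rate of one link. For pure loss with transmission $\eta$, this rate is $\rho=2\eta-1$. The average number of qubits per photon in a station, ancillas included, is bounded by a universal constant, and blocks of $O(\log N)$ photons suffice for $N$ links. We also prove that no long one-way chain exceeds $2\eta-1$ secret bits per photon, even if its ends communicate freely in both directions. For lossy links the cost per secret bit and per kilometer is therefore independent of distance and within a universal factor of optimal. The results are asymptotic and the constants are large.

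---

Optical fiber attenuates quantum signals exponentially, and the devices that compensate for the loss introduce errors of their own. Quantum repeaters (QRs) must deal with both problems. They fall into three classes. The first relies on heralding and entanglement purification [1], and the second replaces purification by encoding [2]. The third corrects loss by encoding as well [3]. All its signals travel forward, so its clock rate is set by local operations.

Muralidharan *et al.* [4] gave a fault-tolerant architecture of the third class, based on the quantum parity code (QPC). They measured its resources by a *cost coefficient* $C'$, the product of qubits and time spent per secret bit and per unit distance. Their numerics, which leave out the ancillas used in state preparation, suggested that $C'$ grows polylogarithmically with distance.

Later work has improved the rate and the overhead separately. Reed–Solomon codes on large qudits [5] and sparse codes [6] approach the capacity of the erasure channel. Zwerger *et al.* [7] obtained constant overhead by hashing, assuming large resource states with independent noise on each qubit. Christandl and Müller-Hermes [8] approached the capacity of a single link with noisy gates, at a growing overhead. Recent constructions make the space part of such overheads constant [9].

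In the other direction, Shi, Patil and Guha [10] obtained a constant yield at any distance from quantum LDPC codes, and listed the hashing bound as an open challenge. Building on single-shot decoding [11], Bharti *et al.* [12] proved that a memory with noisy recovery can have constant space-time overhead. Reading time as distance, this gives a bounded $C'$ when the loss per link is below the small threshold of their circuit, at the rate of their code.

In this Letter we obtain the hashing rate and a constant cost together, with every preparation, gate, measurement and wait noisy and counted. The overhead per photon stays bounded as the rate approaches capacity and as the loss approaches 50%. We then prove matching limits for arbitrary one-way chains. All proofs are in the Supplemental Material.

***Fault-tolerant architecture.*** Nodes $0,\dots,N$ are spaced by $L_0$. Alice is node $0$, Bob is node $N$, and the others are stations. Each link carries a block of $n$ photonic qubits.

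On a link, each photon independently suffers a Pauli error $X^xZ^z$ and produces a flag $F$ that the receiver sees. The joint law of $(x,z,F)$ is known. The hashing rate [13] is
$$\rho=1-H(x,z|F). \tag{1}$$
A lost photon counts as a flagged, uniformly random Pauli error. Pure loss therefore gives $\rho=2\eta-1$ [14], where $\eta=(1-p_c)e^{-L_0/L_{att}}$ includes the coupling loss $p_c$. Depolarization of any strength is also covered.

Inside the nodes, the *locations* are preparations of $|0\rangle$ or $|+\rangle$, CNOT gates, $X$ or $Z$ measurements, and waits. A fault applies an arbitrary Pauli operator after a location or flips its outcome. Noise has *rate* $\varepsilon$ if any $s$ given locations are all faulty with probability at most $\varepsilon^s$. As in [4], any two qubits of a node can interact, and classical processing is reliable and not charged. Logarithms are base 2, and $h$ is the binary entropy.

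The data are encoded in nested codes of levels $0,\dots,J$. Level 0 acts on the photons and corrects the link noise. The higher levels have rates close to one. Every code has an encoder with $O(n)$ gates, adapted from linear-size hash functions [15].

A station of *class* $\ell$ decodes levels $0,\dots,\ell$, records their syndromes and encodes them again. It does so under $\ell$ layers of conventional fault-tolerant protection, which multiply its size by $\Lambda^\ell$ for a constant $\Lambda$. Only one station in $(2\Lambda)^\ell$ has class $\ell$ or more, so the average size is $O(n)$. Gate teleportation [16] compresses each node to five time steps. Stations apply no corrections and send their outcomes forward to Bob.

Most stations are unprotected, and one fault in such a station can corrupt the whole block. However, the number of likely fault patterns is only $2^{O(n\varepsilon\log(1/\varepsilon))}$. The next level can tell the resulting errors apart with that many syndrome values, whatever their weight. That level is handled only by better protected stations, so it leaves less uncertainty to the level above. The redundancies form a convergent series.

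Chains with two kinds of station appear in [17], and concatenation with rates tending to one appears in [18]. The new elements here are the schedule of protection and the counting argument that controls faults inside unprotected encoders.

***Error probability and key generation rate.*** A constant is called *universal* if it depends on none of the parameters of the problem.

**Theorem 1.** *There are universal constants $\varepsilon_0,c_*>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, $\rho>c_*\varepsilon\log(1/\varepsilon)$, $0<\gamma\le1/2$ and*
$$n\ge c_*\varepsilon^{-2}\ln(N/\gamma). \tag{2}$$
*Then there is a one-way chain with $n$ photons per link such that:*

1. *Every node runs a non-adaptive circuit of depth five.*
2. *The stations together use at most $c_*nN$ qubits, and no node uses more than $n^{c_*}$.*
3. *Alice and Bob each measure*
$$k\ge n\left[\rho-c_*\varepsilon\log(1/\varepsilon)\right] \tag{3}$$
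*encoded qubits in $X$ or $Z$ bases of their choice. Under any noise of rate $\varepsilon$, their outcomes after Bob's classical correction are those of $k$ perfect Bell pairs, except with probability $\gamma$.*

No block is discarded, and the quantum bit error rate is at most $\gamma$. The asymptotic key formula [19] used in [4] gives
$$R\ge \frac{k}{t_0}\,[1-2h(\gamma)], \tag{4}$$
where $t_0$ is five time steps.

***Limits on one-way chains.*** The capacity $2\eta-1$ does not by itself bound the key rate, because Alice and Bob can discuss their data in both directions. Across one link they can reach $\eta$, and the same holds at any distance if the stations join the discussion [20]. We show that this advantage disappears along a one-way chain.

Let each station apply an arbitrary operation to each block and to public messages from upstream. Stations share no prior entanglement or secrets, and they keep no memory between blocks, which may be arbitrarily long. The eavesdropper holds a purification of the chain. Alice and Bob may use unlimited adaptive two-way public communication.

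**Theorem 2.** *Let each photon be lost with probability $1-\eta\in(0,1)$ and phase-flipped with probability $\varepsilon'$. Put*
$$\kappa=\max(2\eta-1,0)\left[1-\tfrac12h(\varepsilon')\right].$$
*Let $\mathcal K$ be the asymptotic number of secret bits per block, and let $\bar n$ be the number of photons per block averaged over the links.*

*(a) If no link carries more than $n$ photons, then $\mathcal K\le n[\kappa+2^{-N}(1-\kappa)]$.*

*(b) In general, $\mathcal K\le\bar n\,[\kappa+O(N^{-1/2})]$.*

*(c) If one block yields a qubit pair with bit error rate at most $\gamma\le1/8$ in both bases, without postselection, then $\bar n\ge\ln(N/8\gamma)/\ln\frac1{1-\eta}$.*

Phase flips with $\varepsilon'=\varepsilon/2$ on the outgoing photons are a special case of hardware noise of rate $\varepsilon$. Hence, for fixed $\eta>1/2$, the best key rate per photon that an arbitrarily long one-way chain can guarantee is
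$$2\eta-1-\Theta\!\left(\varepsilon\log\tfrac1\varepsilon\right). \tag{5}$$
Part (c) adapts the argument of [21]. It shows that the logarithmic dependence on $N$ in Eq. (2) is necessary.

***Optimal cost.*** We define $C'$ as the number of qubit time steps spent per block in all nodes, divided by $\mathcal K NL_0$. This is the coefficient of [4], with ancillas included and time measured in gate steps.

Consider pure loss with $2\eta-1\ge2c_*\varepsilon\log(1/\varepsilon)$. Take $\gamma=1/N$ and the smallest $n$ allowed by Eq. (2). A block costs at most $5(c_*nN+2n^{c_*})$ and yields $k\ge n(2\eta-1)/2$. Conversely, in any chain each photon costs at least one qubit time step, so Theorem 2(b) bounds the cost from below. As $N\to\infty$, the optimal coefficient obeys
$$\frac{1-o(1)}{(2\eta-1)L_0}\;\le\;C'\;\le\;\frac{10c_*+o(1)}{(2\eta-1)L_0}. \tag{6}$$
This fixes its dependence on distance, spacing and loss up to a universal factor.

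For comparison, we show that the QPC scheme has
$$C'\ge\frac1{L_0}\left(\frac N{\ln N}\right)^{\theta},\qquad \theta=\frac{\ln\eta}{\ln(1-\eta)}. \tag{7}$$
With any coupling loss, its cost is thus asymptotically polynomial in distance. The exponent can be small, with $\theta$ as low as about $0.046$ for $p_c=10\%$. This is consistent with the slow growth seen up to $10^4$ km in [4].

***Experimental considerations.*** The stations need no feed-forward, and no qubit is stored for more than five steps. Our constants, however, are very large. The proof uses an auxiliary code with distance in the hundreds, and its $\varepsilon_0$ is far below present error rates. We claim no improvement on the finite-size estimates of [4] at $\varepsilon=10^{-3}$.

The codes are chosen at random. For fixed $\varepsilon$ and the smallest allowed $n$, Bob's decoding time is polynomial in $N/\gamma$, with a large exponent. The rarest stations have polylogarithmic size. In the weak-noise regime, the construction of [12] keeps the advantages of a linear-time decoder, uniform width and tolerance of non-Pauli faults.

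***Summary and outlook.*** One-way QRs with noisy gates can operate within $O(\varepsilon\log\frac1\varepsilon)$ of the hashing rate at a universal cost per photon. For lossy links, the limiting rate is optimal. So are the order of the noise penalty, the growth of the block length with distance and the order of the cost coefficient. It remains to find versions with practical constants and fast decoders, and to treat stations with only local connectivity.

---

# Supplemental Material

Sections I–III develop the circuit tools and Sec. IV the codes. Sections V and VI prove Theorem 1. Section VII proves Theorem 2, and Sec. VIII proves Eq. (7).

## I. Conventions

Until the final compilation in Lemma 3, circuits have no wait locations. A *wire* is a segment of a qubit line between two consecutive locations. A *boundary wire* has an input or output of the circuit at one end. The size $|V|$ of a circuit counts its locations, inputs and outputs.

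We allow noiseless Pauli corrections that depend on earlier outcomes. They are never applied physically. In a Clifford circuit, omitting a known Pauli operator flips known later outcomes and leaves a known Pauli operator on the outputs. It changes Pauli faults and link errors only by a sign. Bob can therefore reconstruct the corrected record from the raw one. This is the usual Pauli frame [16].

Pauli errors are written additively, as binary vectors.

## II. Fault-tolerant preparation of encoded states

For a subspace $\mathcal C\subseteq\mathbb F_2^q$, let $|\mathcal C\rangle\propto\sum_{y\in\mathcal C}|y\rangle$. Set $t=7$ and $w=3t^2+t$. The following is a form of ancilla distillation [22] without postselection.

**Lemma 1.** *For each $\mathcal C$ there is a circuit that outputs $|\mathcal C\rangle$ up to a Pauli error determined by the faults. With no faults there is no error. With at most $t$ faults, the $X$ and $Z$ parts of the error can each be taken to have weight at most $w$.*

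*Proof.* A *bit-flip check* acts on copies $0,\dots,2t$ of $|\mathcal C\rangle$. It applies a transversal CNOT from copy 0 to each other copy $i$, and measures copy $i$ in the $Z$ basis with result $y_i$. Put $y_0=0$. A transversal CNOT leaves $|\mathcal C\rangle|\mathcal C\rangle$ unchanged, so the cosets $y_i+\mathcal C$ are determined by the errors and faults.

Call $x$ *acceptable* if it lies within Hamming distance $t$ of at least $t+1$ of these $2t+1$ cosets. The check applies $X^x$ to copy 0, with an acceptable $x$ chosen from the cosets by a fixed rule. The rule takes $x=0$ if $0$ is acceptable or if nothing is.

Suppose that at most $t$ copies have errors and that the check has at most $t$ faults. Let $x_0$ be the initial $X$ error of copy 0. Each fault affects one coordinate, so the coset of every error-free copy lies within distance $t$ of $x_0$. Thus $x_0$ is acceptable.

Two sets of $t+1$ indices must intersect. Hence every acceptable $x$ is within distance $t$ of the coset of some error-free copy, and $x+x_0$ is within distance $2t$ of $\mathcal C$. Including the faults of the check, the output has $X$ error of weight at most $3t$, up to stabilizers.

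Now prepare $(2t+1)^2$ copies by any circuit and run $2t+1$ bit-flip checks. Feed their outputs to one phase-flip check, defined by exchanging $X\leftrightarrow Z$ and $\mathcal C\leftrightarrow\mathcal C^\perp$ and reversing the CNOTs. With at most $t$ faults in all, at most $t$ inputs of this check have errors. The final $Z$ error therefore has weight at most $3t$. The final $X$ error is the sum of at most $t$ inherited errors of weight at most $3t$, plus at most $t$ further coordinates. ∎

## III. Teleportation-based protection

The next lemma is a level reduction in the sense of [23], with unprotected inputs and outputs as in [8]. We prove it because we need a version whose only feed-forward is Pauli.

**Lemma 2.** *There are universal constants $\Lambda\in\mathbb N$ and $c_1,c_2\ge1$, and a map $V\mapsto V^*$ that preserves the inputs and outputs and satisfies $|V^*|\le\Lambda|V|$. With any fixed faults, $V^*$ acts as $V$ with some faults and with Pauli errors on some boundary wires. Moreover:*

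*(i) Noise of rate $x$ in $V^*$ induces noise of rate $c_1x^2$ in $V$.*

*(ii) If $V$ has $b$ inputs and outputs in total, the number of boundary errors is at most four times the number of faults in a fixed set of at most $c_2b$ locations of $V^*$.*

*Proof.* Fix a Calderbank–Shor–Steane (CSS) code with one logical qubit and distance greater than $2(2w+t)$. A square QPC will do. Each wire of $V$ becomes a code block.

Replace each preparation by its encoded state. Replace each CNOT by the encoded four-qubit state obtained by applying a CNOT to halves of two Bell pairs. These resource states have the form $|\mathcal C\rangle$, and we prepare them by Lemma 1.

A wire that ends in a CNOT is teleported into the resource state by a transversal Bell measurement and a logical Pauli correction. A wire that ends in a measurement is measured transversally. Each measured word is decoded by subtracting a minimum-weight error with the observed syndrome. Inputs are encoded, and outputs decoded, by unprotected circuits. Without faults this implements $V$, and every replacement has bounded size.

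Fix the faults and push all errors to the transversal measurements or to the outputs. An error in a measured word shifts its decoded value by an amount that depends only on that error. Such a shift is equivalent to a Pauli error on the corresponding wire of $V$. So $V^*$ acts as $V$ with fixed errors on some wires.

The *neighborhood* of a wire consists of the operations that produce its block, those that consume it, and the preparation of any resource state into which it is teleported. A neighborhood has at most a constant number $C$ of locations. Each location lies in at most four neighborhoods. A wire whose neighborhood has no fault has no error, which proves (ii).

Consider a wire that is not a boundary wire. If its neighborhood has at most $t$ faults, each measured word has at most $2w+t$ errors and is decoded correctly. An error on this wire thus needs at least $t+1=8$ faults. Errors on $s$ given such wires need at least $8s/4=2s$ faults among at most $Cs$ locations. This has probability at most
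$$\binom{Cs}{2s}x^{2s}\le(eCx/2)^{2s}.$$
Charge each of these errors to the location where its wire starts. A location starts at most two wires, so (i) holds with $c_1=(eC)^2/2$. ∎

**Lemma 3.** *Any circuit $V$ can be run non-adaptively in five time steps on at most $4|V|$ qubits. Physical noise of rate $\varepsilon$, waits included, induces noise of rate $c_0\varepsilon$ in $V$, with $c_0\ge1$ universal.*

*Proof.* Use the construction of Lemma 2 with no encoding and no checks. Step 1 prepares all qubits. Steps 2 and 3 make the four-qubit resource states. Steps 4 and 5 perform the Bell measurements and the other measurements. These act on disjoint qubits and can be simultaneous, since all corrections are kept in the Pauli frame. Inputs enter at step 4, and outputs leave after step 3.

Assign to each location of $V$ its resource state, the waits of the qubits in that state, and the measurements at its incoming wires. These sets are disjoint and have at most $c_0$ elements each. Faults in one set are equivalent to a fault at the corresponding location. A union bound gives the rate $c_0\varepsilon$. ∎

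Both lemmas replace a measurement by measurements in the same basis. The bases chosen by Alice and Bob therefore affect only their final single-qubit measurements.

## IV. Codes with linear-size circuits

We use Spielman's theorem [24]. There is a constant $\delta>0$ such that for every $n$ there is a linear map $\Gamma:\mathbb F_2^n\to\mathbb F_2^{n'}$, with $n'=O(n)$ and computable by $O(n)$ XOR gates, for which $\Gamma x$ has weight at least $\delta n'$ whenever $x\ne0$.

**Lemma 4.** *Let $k'+r_X+r_Z\le n$. There is a random CSS code with $k'$ logical qubits and $k'+r_X+r_Z$ physical qubits whose encoder and syndrome-measuring decoder have $O(n)$ locations. A fixed error with nonzero $X$ part has zero bit-flip syndrome with probability at most $2^{-r_X}$. One with nonzero $Z$ part has zero phase-flip syndrome with probability at most $2^{-r_Z}$.*

*Proof.* We first build a random matrix, following the idea of [15]. Fix a set of $O(n')$ index pairs that meets every product $I\times I'$ with $I,I'\subseteq\{1,\dots,n'\}$ and $|I|,|I'|\ge\delta n'$. Such a set exists, because $\lambda n'$ random pairs fail with probability at most $4^{n'}(1-\delta^2)^{\lambda n'}$, which is less than 1 for a large constant $\lambda$.

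Let $D$ have independent uniform bits on these pairs and zeros elsewhere. Put $M=\Gamma^TD\Gamma$. For $x,y\neq0$, the bit $y^TMx=(\Gamma y)^TD(\Gamma x)$ contains at least one random entry, so it is unbiased. Hence $Mx$ and $M^Tx$ are each uniform for every $x\ne0$. Submatrices inherit this property.

Reversing the XOR circuit for $\Gamma$ gives one of size $O(n)$ for $\Gamma^T$. So $M$ and $M^T$ have XOR circuits of size $O(n)$. By computing, copying and uncomputing, the map $|x,y\rangle\mapsto|x,y+Mx\rangle$ takes $O(n)$ CNOTs and ancillas, and likewise for $M^T$.

Split the physical qubits into registers $d,u,v$ of sizes $k',r_X,r_Z$. With independent submatrices $M_1,M_2$ of this kind, let $U$ act on basis states by
$$(d,u)\mapsto(d,u)+M_1^Tv,\qquad\text{followed by}\qquad u\mapsto u+M_2d.$$
The encoder applies $U^{-1}$ to $|\psi\rangle_d|0\cdots0\rangle_u|{+}\cdots{+}\rangle_v$. The decoder applies $U$, measures $u$ in the $Z$ basis and $v$ in the $X$ basis, and outputs $d$ without correction.

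An $X$ error $(x_d,x_u,x_v)$ has syndrome $x_u'+M_2x_d'$, where $(x_d',x_u')=(x_d,x_u)+M_1^Tx_v$. If $x_v\ne0$, this is uniform because of $M_1$. If $x_v=0$ and $x_d\ne0$, it is uniform because of $M_2$. Otherwise it equals $x_u\neq0$.

A $Z$ error $(z_d,z_u,z_v)$ has syndrome $z_v+M_1(z_d,z_u)$. This is uniform if $(z_d,z_u)\ne0$, and otherwise equals $z_v\ne0$. ∎

## V. Fault counts and failure probability

### A. The chain

Choose a universal $c\ge2c_2$ such that every encoder and decoder has at most $cn$ locations, including the end operations described below. Set
$$m=2\Lambda,\qquad p=c_0c_1\varepsilon,\qquad\tau=2ecp,\qquad t_j=\lfloor\tau n2^{-j}\rfloor.$$
Take $\varepsilon_0$ small enough that $\tau\le1/12$, which also gives $p\le1/4$. For large $c_*$, Eq. (2) gives $\tau n\ge1$. Let $J\geq1$ be the least integer with $2^J>\tau n$. Then $t_J=0$ and $J\le2^J\le2\tau n$.

The class of station $i$ is the largest $\ell\le J$ for which $m^\ell$ divides $i$. Alice and Bob have class $J$. A *window of level $j$* is the stretch between two consecutive nodes of class at least $j$. A level-0 window is a link. For $j\ge1$, a level-$j$ window consists of at most $m$ *subwindows* of level $j-1$.

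Each window has its own code from Lemma 4, encoded at its left end and decoded at its right end. For $j\ge1$, the physical qubits of this code are the logical qubits of its subwindows. The level-0 code has $n$ physical qubits, and the level-$J$ code has $k$ logical qubits.

The *bare circuit* of a class-$\ell$ station consists of the decoders of levels $0,\dots,\ell$, followed by the encoders of levels $\ell,\dots,0$. Alice prepares $k$ Bell pairs, measures one half of each and encodes the other halves. Bob decodes and measures. We count these end operations as part of the first level-$J$ encoder and the last level-$J$ decoder.

The physical circuit of a class-$\ell$ node is obtained from its bare circuit by applying Lemma 2 $\ell$ times and then Lemma 3.

### B. Faults in the nodes

Undo Lemma 3, and then undo $i$ applications of Lemma 2. The induced noise has rate at most $p^{2^i}/c_1\le p^{2^i}$.

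Consider at most $cn$ locations with noise of rate $p^{2^j}$. The probability of more than $t_j$ faults is at most
$$\left(\frac{ecn\,p^{2^j}}{t_j+1}\right)^{t_j+1}\le\left(2^{j-1}p^{2^j-1}\right)^{t_j+1}\le2^{-2^j(t_j+1)}\le2^{-\tau n}. \tag{S1}$$
We used $t_j+1>\tau n2^{-j}$, $p\le1/4$ and $j+1\le2^j$.

A level-$j$ encoder or decoder lies in a node of class at least $j$, so Eq. (S1) applies to it. It also applies, with $j=i$, to the set in Lemma 2(ii) after $i$ applications have been undone. If none of these bounds fails, each node puts at most $4\sum_it_i\le8\tau n$ boundary errors on photons.

Call a fault pattern of the bare circuits *admissible* if

- each level-$j$ encoder and each level-$j$ decoder has at most $t_j$ faults, and
- each link has at most $16\tau n$ boundary errors.

There are at most $3J+2$ conditions per node and at most $2N$ nodes. The actual pattern is therefore admissible except with probability
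$$2N(3J+2)\,2^{-\tau n}. \tag{S2}$$

We will need to count differences of two admissible patterns. Restrict them to the encoder and decoder of one level-$j$ window, together with the photons if $j=0$. A difference occupies at most $s_j=36\tau n2^{-j}$ of at most $3cn$ positions, with at most 16 choices at each. The bound $\sum_{i\le s}\binom Mi\le(eM/s)^s$, valid for real $0<s\le M$, shows that there are at most $2^{f_j}$ differences, where
$$f_j=s_j\log\frac{48ecn}{s_j}=36\tau n\,2^{-j}\left(j+\log\frac{4ec}{3\tau}\right). \tag{S3}$$
In particular, $\sum_jf_j=O(n\tau\log(1/\tau))$.

### C. Errors on a link

Put $H_X=H(x|F)$ and $H_Z=H(z|x,F)$, so that $H_X+H_Z=1-\rho$. At level 0 take
$$r_X=\lceil n(H_X+2\tau)\rceil,\qquad r_Z=\lceil n(H_Z+2\tau)\rceil. \tag{S4}$$

Consider the usual hashing decoder for a block with flags $\mathbf F$. It looks for the unique $\mathbf x$ with the observed bit-flip syndrome and $P(\mathbf x|\mathbf F)\ge2^{-n(H_X+\tau)}$. It then looks for the unique $\mathbf z$ with the observed phase-flip syndrome and $P(\mathbf z|\mathbf x,\mathbf F)\ge2^{-n(H_Z+\tau)}$.

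For one photon, $\iota=-\log P(x|F)$ is nonnegative and satisfies $\mathbb E\,2^\iota\le2$. By Bernstein's inequality, the true $\mathbf x$ misses its probability threshold with probability at most $e^{-c_3\tau^2n}$, where $c_3>0$ is universal. At most $2^{n(H_X+\tau)}$ strings meet the threshold. By Lemma 4, some wrong one has the observed syndrome with probability at most $2^{-\tau n}$. The same two bounds hold for $\mathbf z$.

Fix a level-0 code that does at least as well as the average, and use it on every link. Let $T_{\mathbf F}$ be the set of errors that this decoder identifies correctly. Distinct elements of $T_{\mathbf F}$ have distinct syndromes. The true error of every link lies in its set $T_{\mathbf F}$, except with probability
$$2N\left(e^{-c_3\tau^2n}+2^{-\tau n}\right). \tag{S5}$$

### D. Errors in a window

Choose the codes of the windows of levels $j\ge1$ independently, with $r_X=r_Z=r_j$, where
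$$r_j=\lceil2m(f_{j-1}+1)\rceil\quad(j<J),\qquad r_J=\lceil2m(f_{J-1}+1)+\tau n\rceil. \tag{S6}$$
Any fixed nonzero Pauli error then has zero syndrome with probability at most $2^{-r_j}$.

An *explanation* consists of an error in $T_{\mathbf F}$ for each link, together with an admissible fault pattern. Bob chooses any explanation that reproduces all the syndromes, and corrects his outcomes for the logical error it predicts. If there is none, he makes no correction.

The bare circuits are Clifford circuits without feed-forward, so syndromes and logical errors are linear in the errors and faults. It suffices to show that the difference between the truth and Bob's explanation, which has zero syndromes, has zero logical error.

Fix the flags and the true link errors, and assume the latter lie in the sets $T_{\mathbf F}$. For a window $W$, consider differences of two explanations, the first of which has the true link errors. Restrict them to $W$, meaning its encoder, its decoder and everything between them. Let $\mathcal L(W)$ be the set of logical errors of those restricted differences for which all syndromes in $W$ vanish. This set depends on the flags, link errors and codes in $W$. It does not depend on the actual circuit faults.

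**Lemma 5.** *For a window of level $j<J$, $\mathbb E|\mathcal L(W)|\le2^{f_j+1}$. For a window of level $J$, $\Pr[\mathcal L(W)\ne\{0\}]\le2^{-\tau n}$. Averages are over the codes of levels $j\geq1$.*

*Proof.* At level 0, fix one of the at most $2^{f_0}$ fault differences. The vanishing of the total syndrome fixes the syndrome of the second link error, and hence that error itself. This determines the logical error. So $|\mathcal L(W)|\le2^{f_0}$.

For $j\ge1$, let $G$ be the set of sums that take one element from $\mathcal L(W')$ for each subwindow $W'$. Without errors a subwindow acts as the identity on its logical qubits, and a Pauli operator on those qubits does not affect its syndromes. The subwindows therefore contribute an error $g\in G$ to the physical qubits of the code of $W$. Their codes are independent, so by induction
$$\mathbb E|G|\le2^{m(f_{j-1}+1)}. \tag{S7}$$
Moreover, $G$ is independent of the code of $W$.

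Let $j<J$. A fault difference in the encoder and decoder of $W$ shifts the syndrome and the logical error by fixed amounts. These shifts depend on the code, so we bound the worst case. Let $\mu$ be the largest number of elements of $G$ that share a syndrome. For each fault difference, at most $\mu$ elements $g$ make the total syndrome vanish. Hence
$$|\mathcal L(W)|\le2^{f_j}\mu.$$

The number of ordered pairs of distinct elements of $G$ with equal syndromes is at least $(\mu-1)^2$. Given $G$, its expectation is at most $|G|^22^{-r_j}$. Jensen's inequality gives
$$\mathbb E[\mu\,|\,G]\le1+|G|\,2^{-r_j/2}.$$
Equations (S6) and (S7) now give $\mathbb E\mu\le2$, which completes the induction.

At level $J$ the encoder and decoder have no faults, because $t_J=0$. A nonzero logical error then requires a nonzero $g\in G$ with zero syndrome. This has probability at most $\mathbb E|G|\,2^{-r_J}\le2^{-\tau n}$. ∎

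Consider the event that all link errors lie in their sets $T_{\mathbf F}$ and some level-$J$ window has $\mathcal L(W)\ne\{0\}$. Averaged over link noise and codes, its probability is at most $N2^{-\tau n}$. Fix codes that achieve this bound. The event does not involve the circuit faults, so the same codes work for every noise of rate $\varepsilon$.

Outside this event and those of Eqs. (S2) and (S5), the truth is an explanation, and every explanation with the same syndromes has the same logical error. Bob's correction is then exact. The total failure probability is at most
$$N\left[2e^{-c_3\tau^2n}+(6J+7)\,2^{-\tau n}\right].$$
Since $\tau\ge\varepsilon$ and $J\le2\tau n$, Eq. (2) makes this at most $\gamma$ for a large universal $c_*$.

Bob can find an explanation recursively. For each window he stores the logical errors compatible with the record, with one witness for each. There are at most $4^n$ of them, and each window has $2^{O(n)}$ admissible patterns of its own. The total time is $N2^{O(n)}$.

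## VI. Rate and overhead

Equations (S3), (S4) and (S6), with $J\le2\tau n$, give
$$k=n-r_X-r_Z-2\sum_{j=1}^Jr_j\ \ge\ n\rho-O\!\left(n\tau\log\tfrac1\tau\right),$$
where $r_X$ and $r_Z$ refer to level 0. Since $\tau$ is a universal multiple of $\varepsilon$, this is Eq. (3). It also shows that all the codes have positive dimension.

The bare circuit of a class-$\ell$ node has size at most $4c(\ell+1)n$. Its physical circuit thus has depth five and at most $16c(\ell+1)\Lambda^\ell n$ qubits. At most $N/m^\ell$ stations have class $\ell$, so the stations together use at most
$$16cnN\sum_{\ell\ge0}(\ell+1)2^{-\ell}=64cnN$$
qubits. Since $2^J\le n$, each node uses at most $n^{O(1)}$ qubits. This proves Theorem 1. ∎

The load can also be spread evenly. For each $s=0,\dots,m^J-1$, run a copy of the chain in which the class of station $i$ is determined by $i+s$. Each window still has at most $m$ subwindows, so the analysis applies to each copy. Every link then carries $nm^J$ photons, and every station uses at most $64c$ qubits per photon.

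## VII. Limits on one-way chains

The squashed entanglement [25] is $E_{sq}(A;B)=\frac12\inf I(A;B|E)$, where the infimum is over extensions of the state to a system $E$. We use three known facts.

1. $E_{sq}$ does not increase under local operations [25].
2. The secret-key capacity of a channel with adaptive two-way public communication is at most the supremum, over input states, of $E_{sq}$ between a reference and the channel output [26].
3. If $B$ is the output of $s$ independent phase-flip channels with flip probability $\varepsilon'$, then $I(A';B)\le s[2-h(\varepsilon')]$ for any reference $A'$. This is the additive entanglement-assisted capacity [27].

The whole chain is one channel from Alice to Bob, whose output includes the public record. Fix an input and let $A$ be its reference. Let $e_i$ be the squashed entanglement between $A$ and everything that reaches node $i$, including the record. Let $e_0$ refer to the input of the first link.

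If link $i$ carries $n_i$ photons, then $e_i\le e_{i-1}$ by fact 1. Placing a copy of the classical data in $E$ gives $e_i\le n_i$ and $e_0\le n_1$.

**Lemma 6.** $2e_i\le e_{i-1}+\kappa n_i$.

*Proof.* A link with $\eta<1/2$ is a link with $\eta=1/2$ followed by further loss. We may therefore assume $\eta\ge1/2$.

Let $P$ be the photons that enter the link, $Y$ the classical record, and $E$ any extension. Dephasing $Y$ does not increase $I(A;PY|E)$, so we may take $Y$ to be classical in the extension. Let $B$ be the photons after the phase flips and before the loss.

Assign each photon independently to $B_1$, $B_2$ or $B_3$, with probabilities $1-\eta$, $1-\eta$ and $2\eta-1$. Regard $B_2$ as lost. One extension of the output consists of $E$, a copy of $Y$ and the partition. A second also contains $B_2$. Writing $E'=EY$ and averaging over partitions, these extensions give
$$2e_i\le\mathbb E\,I(A;B_1B_3|E')=\mathbb E\left[I(A;B_1|E')+I(A;B_3|B_1E')\right],$$
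$$2e_i\le\mathbb E\,I(A;B_1B_3|B_2E')=I(A;B|E')-\mathbb E\,I(A;B_2|E').$$

Add the two lines. The subsets $B_1$ and $B_2$ have the same distribution, so $\mathbb E\,I(A;B_1|E')$ cancels against $\mathbb E\,I(A;B_2|E')$. Fact 3 gives
$$\mathbb E\,I(A;B_3|B_1E')\le\mathbb E\,I(AB_1E';B_3)\le2\kappa n_i.$$
Data processing and the chain rule give $I(A;B|E')\le I(A;PY|E)$. Hence $4e_i\le I(A;PY|E)+2\kappa n_i$. Take the infimum over $E$ and use $E_{sq}(A;PY)\le e_{i-1}$. ∎

*Proof of Theorem 2.* By fact 2, parts (a) and (b) follow from bounds on $e_N$ that hold for every input.

(a) Lemma 6 gives $e_i-\kappa n\le\frac12(e_{i-1}-\kappa n)$. Iterate from $e_0\le n$.

(b) Let $N\ge3$ and $M=\lceil\sqrt N\rceil$. Some link $i_0\le M$ has $n_{i_0}\le N\bar n/M$. Summing Lemma 6 over $i>i_0$ gives
$$(N-M)\,e_N\le\sum_{i>i_0}e_i\le e_{i_0}+\kappa N\bar n\le N\bar n\left(\kappa+\frac1M\right).$$

(c) If some link loses all its photons, the final pair is separable. It then has $\langle XX\rangle+\langle ZZ\rangle\le1$, so its error rate averaged over the two bases is at least $1/4$. Hence $\prod_i[1-(1-\eta)^{n_i}]\ge1-4\gamma$. By convexity,
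$$N(1-\eta)^{\bar n}\le\sum_i(1-\eta)^{n_i}\le-\ln(1-4\gamma)\le8\gamma.\qquad∎$$

## VIII. Scaling of the cost coefficient for the QPC

Take the scheme of [4] with $a$ sub-blocks of $b$ photons, $1/2<\eta<1$ and $N\ge3$. In the units of that work, $C'=2ab/(RL_0)$.

A station reports failure if one sub-block is lost entirely or if no sub-block is complete. Its failure probability $f$ therefore satisfies
$$f\ge(1-\eta)^b,\qquad f\ge(1-\eta^b)^a\ge1-a\eta^b.$$
The key rate obeys $R\le(1-f)^N$.

If $f>(\ln N)/N$, then $R<1/N$ and $C'>2N/L_0$. This implies Eq. (7), because $\theta<1$.

Otherwise $f\le(\ln N)/N<1/2$. Then $a\eta^b\ge1/2$, while
$$\eta^b=\left[(1-\eta)^b\right]^\theta\le\left(\frac{\ln N}N\right)^\theta.$$
Thus $2a\ge(N/\ln N)^\theta$, and Eq. (7) follows again.

Optimizing the spacing over the range $\eta>1/2$ does not remove this growth. In that range $L_0<L_{att}\ln2$, and $\eta\le1-p_c$ gives $\theta\ge\ln(1-p_c)/\ln p_c>0$ whenever $p_c>0$.
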